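\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\K}{{\mathbb K}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sx}{{\mathsf x}}
\newcommand{\sy}{{\mathsf y}}
\newcommand{\sz}{{\mathsf z}}
\newcommand{\sw}{{\mathsf w}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bC}{{\mathbf C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{Gorenstein rings of codimension four and regularity five}
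\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coordinate ring of an arithmetically Gorenstein Calabi--Yau fourfold in $\p^8$ has codimension four and regularity five. We prove that in characteristic zero, nondegenerate Gorenstein rings with these invariants have exactly 36 Betti tables, as conjectured by Abdallah and Schenck. Exactly 18 of the tables occur for prime ideals, and each of these is realized by a smooth curve in $\p^5$. This extends the classification of Schenck, Stillman and Yuan from regularity four to regularity five. We also characterize the quintics in four variables whose apolar algebra fails the weak Lefschetz property. The main tool is a triple of skew-symmetric commutators attached to the inverse system.
\end{abstract}
\maketitle

\section{Introduction}

In 1977, Buchsbaum and Eisenbud \cite{BE} described the Gorenstein ideals of codimension three by Pfaffians, and their theorem determines which Betti tables occur. The structure theory in codimension four \cite{reid} does not produce such a list, and classification has proceeded one regularity at a time. Geometry suggests where to look.

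\begin{defn}
A subscheme $X\subseteq\p^n$ is \emph{arithmetically Gorenstein} (AG) if its homogeneous coordinate ring is Gorenstein, and ACM if that ring is Cohen--Macaulay. The scheme, its ideal and its ring are \emph{nondegenerate} if the ideal contains no linear form.
\end{defn}

If $X$ is AG and its coordinate ring has regularity $r$, then $\omega_X\simeq\OO_X(r-1-\dim X)$. In codimension four, $r=4$ is therefore the case of Calabi--Yau threefolds in $\p^7$, studied in \cite{CGKK}, while $r=5$ is the case of
\[
\begin{array}{lll}
\text{curves in }\p^5&\text{with}&K_X=3H,\\
\text{surfaces in }\p^6&\text{with}&K_X=2H,\\
\text{threefolds in }\p^7&\text{with}&K_X=H,\\
\text{fourfolds in }\p^8&\text{with}&K_X=0.
\end{array}
\]

For $r=4$, Schenck--Stillman--Yuan \cite{SSY} show that there are 16 Betti tables, of which 8 belong to smooth threefolds. The corresponding strata of quartic forms are described in \cite{KKRSSY}. Both papers leave $r=5$ open, and \cite{SSY} gives 36 as the number of possibilities. Abdallah--Schenck \cite{AS} list 36 tables found by computer. They conjecture that the list is complete and that the Lefschetz properties can fail for only four of the tables \cite[Conjecture~1.5]{AS}. Abdallah \cite{A} confirms the list for the Hilbert function $(1,4,4,4,4,1)$, for equigenerated ideals and for complete intersections. For related work, see \cite{IS} on ideals with three quadrics, \cite{BMMN} on Lefschetz properties when the Hilbert function is small, and \cite{Fa} on sums of general powers.

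In \S2 we prove both of these conjectures. In \S3 and \S4 we show that exactly 18 of the 36 tables belong to prime ideals. Beyond the cited results, the proofs use no machine computation.

\subsection{Preliminaries}
The field $\K$ is algebraically closed of characteristic zero. Cutting by a regular sequence of linear forms preserves the numbers $b_{ij}=\dim\Tor_i(S/I,\K)_j$, so we first take $S=\Sym V$ with $\dim V=4$ and $A=S/I$ Artinian. If $A$ is nondegenerate Gorenstein of regularity five, its Hilbert function is $(1,4,k,k,4,1)$. The Hilbert series and the symmetry of the resolution then force the Betti table to be
\begin{equation}\label{shape}
\begin{array}{c|ccccc}
0&1&\cdot&\cdot&\cdot&\cdot\\
1&\cdot&a&a'&a''&\cdot\\
2&\cdot&10-3a+a'&9-2a+a''+b&b&\cdot\\
3&\cdot&b&9-2a+a''+b&10-3a+a'&\cdot\\
4&\cdot&a''&a'&a&\cdot\\
5&\cdot&\cdot&\cdot&\cdot&1
\end{array}
\qquad\text{with } a=10-k.
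\end{equation}
The table is determined by the number $b$ of quartic generators of $I$ and by the \emph{top row} $[a\,a'a'']=[b_{12}\,b_{23}\,b_{34}]$. The top row depends only on the space $I_2$ of quadrics in $I$. We use the following part of \cite[Theorem~2.2]{SSY}.

\begin{thm}[Schenck--Stillman--Yuan]\label{SSYthm}
The top row of a nondegenerate Artin Gorenstein algebra of codimension four and regularity four is one of
\begin{gather*}
[683],\ [562],\ [551],\ [550],\ [441],\ [430],\ [420],\ [400],\\
[331],\ [320],\ [310],\ [300],\ [210],\ [200],\ [100],\ [000].
\end{gather*}
\end{thm}

Let $S=\K[x,y,z,w]$ act on $R=\K[\sx,\sy,\sz,\sw]$ by differentiation, written $\circ$. A point of $\p^3$ is the class $[L]$ of a linear form in $R$. By Macaulay duality, $I$ is the annihilator of a quintic $F\in R$, and we call $F$ nondegenerate if $I$ is. Put $\langle f\rangle=f\circ F$ for $f\in A_5$. Multiplication followed by $\langle\ \rangle$ is a perfect pairing $A_i\times A_{5-i}\to\K$. We use the theorem of Gordan--Noether \cite{GN} in this form: if $G\in R$ has degree $n\ge2$ and $\ell\in V$ is general, then
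\begin{equation}\label{GN}
\ell^{\,n-2}v\circ G=0\ \Longrightarrow\ v\circ G=0\qquad(v\in V).
\end{equation}

\begin{defn}
Let $F$ be any quintic, possibly degenerate, with annihilator $I$. Put $D_j=S_{5-j}\circ F$ and $k=\dim D_3$. Let $J$ be the ideal generated by $I_{\le3}$, and let $P_j=J_j^{\perp}\subseteq R_j$. Thus
\[
P_3=D_3,\qquad P_{j+1}=\{G\mid V\circ G\subseteq P_j\}\quad(j\ge3).
\]
The \emph{defect} of $F$ is $\rho=k-\dim P_4$. A \emph{base point} of $F$ is a zero of $J$, that is, a point $[L]$ with $L^3\in D_3$.
\end{defn}

For nondegenerate $F$ we have $\dim P_4=4+b$, so
\begin{equation}\label{rho}
\rho=6-a-b.
\end{equation}

\begin{lem}\label{addpoint}
Suppose some $g\in I_2$ does not vanish at $[L]$. Then $F'=F+L^5$ has the same defect as $F$, and the quadrics annihilating $F'$ are those in $I_2$ that vanish at $[L]$.
\end{lem}
\begin{proof}
The quadric $g$ kills $D_3$ but not $L^3$, and $g\circ F'$ is a nonzero multiple of $L^3$. Hence $D_3'=D_3\oplus\K L^3$. This gives $k'=k+1$ and the statement on quadrics. For $G\in P_4'$ write $v\circ G\equiv c(v)L^3$ modulo $D_3$. Applying $g$ shows that the derivatives of $g\circ G$ are multiples of $L$, so $g\circ G\in\K L^2$. After subtracting a multiple of $L^4$ from $G$ we have $g\circ G=0$, and then $c=0$. Thus $P_4'=P_4\oplus\K L^4$.
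\end{proof}

We call this operation \emph{adding a point}.

\begin{exm}\label{conic}
Starting from $F=0$, any set of points imposing independent conditions on quadrics gives a quintic of defect $0$. In particular, five points on a smooth conic $w=c(x,y,z)=0$ give a quintic with $I_2=wV+\K c$ and $\rho=0$. The complete intersection of $w$, $c$ and two general cubics has the same quadrics. Its dual quintic has $k=5$ and $\dim P_4=3$, so $\rho=2$.
\end{exm}

\section{Gorenstein codimension four, regularity five}

In regularity four the top row determines the whole table. In regularity five we must also find the possible values of $b$.

\begin{thm}\label{main}
The Betti tables of nondegenerate Artin Gorenstein algebras of codimension four and regularity five are exactly the 36 tables \eqref{shape} listed in Tables 1 and 2.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
\text{top row}&[683]&[550]&[420]&[320]&[300]&[200]&[100]&[000]\\ \hline
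b&0&1&2&0,3&0,3&0,1,4&0,1,2,5&0,1,3,6
\end{array}
\]
\caption{The 18 Betti tables of prime ideals.}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|ccccccccccc}
\text{top row}&[562]&[551]&[441]&[430]&[331]&[320]&[310]&[210]&[200]&[100]&[000]\\ \hline
b&1&1&0,2&2&1,3&1&1,3&0,1,2,4&2&3&2,4
\end{array}
\]
\caption{The other 18 Betti tables.}
\end{table}

\begin{thm}\label{prime}
Every table in Table 1 occurs for a smooth irreducible AG curve in $\p^5$. No table in Table 2 occurs for a prime ideal, in any number of variables.
\end{thm}

Theorem~\ref{main} is proved at the end of this section, apart from the examples for Table 1, which are in \S4. Theorem~\ref{prime} is proved in \S3 and \S4.

For $\ell\in V$ put
\[
N=\ker(\ell\colon A_2\to A_3).
\]
The algebra $A$ has the weak Lefschetz property (WLP) if multiplication by a general $\ell$ has maximal rank in every degree. It has the strong Lefschetz property if the same holds for all powers of $\ell$. By \eqref{GN}, each property is equivalent to $N=0$ for general $\ell$; see \cite[Proposition~2.5]{A}. Ikeda \cite{Ik} showed that they can fail.

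\begin{thm}\label{wlp}
Let $F$ be a nondegenerate quintic. Then $A$ fails the WLP if and only if the cubics in $I$ vanish on a common line. In that case $\rho=0$, and the top row is $[320]$, $[210]$, $[100]$ or $[000]$.
\end{thm}

These are the four tables for which \cite[Theorem~1.6]{AS} gives examples of failure. We need two lemmas. The first differentiates the kernel $N$ with respect to $\ell$, an idea which goes back to \cite{GN}; see also \cite{BFP}.

\begin{lem}\label{cube}
If $F$ is nondegenerate and $N\ne0$ for general $\ell$, then for general $\ell$ the space $N\circ F$ is spanned by the cube of a linear form.
\end{lem}
\begin{proof}
\emph{Step 1: $\dim N=1$.} Choose coordinates so that $\ell=sz+tw$ runs through a general pencil. On $\p^1$, the kernel of the symmetric map $A_2\otimes\OO\to A_2^*\otimes\OO(1)$ is a subbundle $\mathcal N$, of degree $-\delta$ say. The quotient $\mathcal Q=(A_2\otimes\OO)/\mathcal N$ injects into $\mathcal Q^*(1)$. Hence $2\delta\le\rank\mathcal Q\le9$.

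The map $u\mapsto u\circ F$ embeds $\mathcal N$ in the bundle of cubics killed by $\ell$, which is
\[
\bigoplus_{j=0}^3(t\sz-s\sw)^j\,\K[\sx,\sy]_{3-j}\simeq\bigoplus_{j=0}^3\OO(-j)^{4-j}.
\]
Such a cubic is a form on the plane $\p(V/\K\ell)$. Its components for $j=3$ and $j=2$ are its value and its first derivatives at the point $\sx=\sy=0$, which is a general point of that plane. Two independent cubics have a nonconstant ratio, so at a general point they have nonzero values and independent $1$-jets. If $\dim N\ge2$, the filtration of $\mathcal N$ by $j$ therefore has nonzero graded pieces in both $\OO(-3)$ and $\OO(-2)^2$. This gives $\delta\ge5$, a contradiction.

Write $N=\K q$, where $q=q(\ell)\in A_2$ is a rational function of $\ell$, and put $r=\dim Vq\ge1$. This is the number of independent first derivatives of $q\circ F$, so we must show that $r=1$.

\emph{Step 2: $r\le2$.} Let $\partial_m$ be the derivative with respect to $\ell$ in the direction $m\in V$. Differentiating $\ell q=0$ gives
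\begin{equation}\label{diff}
\ell\,\partial_mq=-mq,\qquad \ell^j\partial_m^jq=(-1)^jj!\,m^jq.
\end{equation}
Let $W$ be the span of $q$ and its first derivatives at a general $\ell$. Then $\ell W=Vq$, so $\dim W=r+1$ and $\ell^2W=0$. Multiplying the first equation by $q$ gives $Vq^2=0$, so $q^2=0$ identically. Hence
\[
\langle\ell\,\partial_mq\,\partial_nq\rangle=-\tfrac12\langle m\,\partial_n(q^2)\rangle=0,
\]
and $W$ is isotropic for the form $(u,u')=\langle\ell uu'\rangle$. This form is nondegenerate on $A_2/\K q$. By \eqref{GN} it is also nondegenerate on the four-dimensional space $\ell V$, which is orthogonal to $W$. Thus $2r\le k-5\le5$.

\emph{Step 3: if $r=2$, one linear form kills every $q(\ell)$.} Let $U$ be the span of all values of $q$; it contains all derivatives of $q$. By \eqref{diff}, the image of $U\cap(0:\ell^{j+1})$ under $\ell^j$ contains $S_jq$. For $j=0,1,2,3$ the spaces $S_jq$ have dimensions $1,2,2,1$, so $\dim U\ge6$. An isotropic subspace of $A_2$ has dimension at most $5$. Therefore $q(\ell)q(\ell')\ne0$ for general $\ell,\ell'$.

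A nonzero element of $A_4$ is not killed by $V$. So the pencils $\{m\mid mq(\ell)=0\}$ are lines in $\p(V)$ which meet pairwise. They are not coplanar, since the pencil of $\ell$ contains $\ell$. Hence they have a common point $w$.

\emph{Step 4: $r\ne2$.} Suppose $r=2$ and take $w$ as in Step 3. Put $B=A/wA$, denote reduction modulo $w$ by a bar, and let $U'=\{u\in A_2\mid wu=0\}\supseteq U$. Then $U'$ is dual to $B_3$.

If $wv\in W$ with $v\in V$, then $\ell^2wv=0$, and \eqref{GN} applied to $w\circ F$ gives $wv=0$. Hence $\dim\overline W=3$ and $\bar q\ne0$. The map $\ell\colon B_2\to B_3$ kills $\bar q$, and its cokernel is dual to $\K q$. Since $\dim B_2\le6\le\dim B_3$, we get $B_2=\Sym^2\overline V$ and $\dim B_3=6$, and the kernel is $\K\bar q$.

It follows that $(\ ,\ )$ descends from $U'$ to $\overline{U'}\subseteq B_2$, with radical $\K\bar q$. Let $n=\dim\overline{U'}$. The orthogonal of $\overline W$ in $\overline{U'}$ has dimension $n-2$. It contains $\overline W$. It also contains $\overline{U'}\cap\bar\ell\,\overline V$, which has dimension at least $n-3$, because $\ell^2W=wW=0$. Therefore
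\begin{equation}\label{two}
\dim(\overline W\cap\bar\ell\,\overline V)\ge2.
\end{equation}
In particular the conics in $\overline W$ have a common zero on the line $\bar\ell=0$.

The plane cubics $c(\ell)=\bar\ell\,\bar q(\ell)$ lie in the four-dimensional kernel of $\Sym^3\overline V\to B_3$. A cubic has finitely many linear factors, so the image of $\ell\mapsto[c(\ell)]$ has dimension at least two. Thus $c$ and its first derivatives at a general $\ell$ span at least three dimensions. If the second derivatives add nothing, this span is independent of $\ell$; otherwise we obtain the whole kernel. In both cases the derivatives of order at most two at $\ell$ span a space containing every $c(\ell')$.

These derivatives lie in $\overline V\,\overline W+\bar\ell\Sym^2\overline V$. So the cubics $c(\ell')$ have a common zero on a general line, and hence a common irreducible factor $g$. Then $g$ divides every $\bar q(\ell')$, and so every element of $\overline W$. As $\dim\overline W=3$, the form $g$ is linear and $\overline W=g\overline V$. This contradicts \eqref{two}.
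\end{proof}

The second lemma explains the gaps in the tables. It is a variant of Strassen's commutator argument \cite{St}.

\begin{lem}\label{gap}
Let $F$ be any quintic. Suppose that for some $\ell\ne0$ the space $N\circ F$ is zero or is spanned by a cube. Then $\rho\ge0$ and $\rho\ne1$.
\end{lem}
\begin{proof}
Extend $\ell$ to a basis $\ell,x_1,x_2,x_3$ of $V$. Since $\ell A_2=N^\perp$, we may put
\[
\Lambda=\{u\in A_2\mid Vu\subseteq\ell A_2\}=(VN)^\perp.
\]
By hypothesis $\dim VN=\dim N$, so $\dim\Lambda=k-\dim N$. For $u\in\Lambda$ choose $u_i\in A_2$ with $\ell u_i=x_iu$, and put $c_{ij}=x_iu_j-x_ju_i$. The formulas
\[
\omega_{ij}(u,u')=\langle c_{ij}u'\rangle=\langle\ell(u_ju_i'-u_iu_j')\rangle
\]
define alternating forms on $\Lambda$, independent of the choices. Let $\Lambda_0$ be their common kernel. We claim that $\ell\circ P_4=\Lambda_0\circ F$.

A closed polynomial $1$-form is exact. So $u\circ F$ lies in $\ell\circ P_4$ exactly when $u\in\Lambda$ and the $u_i$ can be chosen with all $c_{ij}=0$. Such a $u$ lies in $\Lambda_0$. Conversely, if $u\in\Lambda_0$ then $c_{ij}\in\Lambda^\perp=VN$, and we are done if $N=0$. Otherwise let $q\circ F=L^3$ span $N\circ F$, and choose the basis so that $x_2q=x_3q=0$. Then $c_{ij}=\gamma_{ij}x_1q$ with $\gamma_{ij}\in\K$. The identity $x_1c_{23}+x_2c_{31}+x_3c_{12}=0$ gives $\gamma_{23}=0$. Replacing $u_j$ by $u_j-\gamma_{1j}q$ for $j=2,3$ now makes all $c_{ij}$ vanish. This proves the claim.

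The kernel of $\ell$ on $P_4$ consists of the quartics whose derivatives lie in $N\circ F$. It is $0$ if $N=0$ and $\K L^4$ otherwise. Hence $\rho=\dim\Lambda/\Lambda_0$. The common kernel of a set of alternating forms cannot have codimension one.
\end{proof}

When $N=0$, the form $(u,u')=\langle\ell uu'\rangle$ on $A_2$ is nondegenerate, and each $v\in V$ gives a self-adjoint operator
\[
T_v=\ell^{-1}v\colon A_2\to A_2,\qquad T_\ell=1.
\]
Writing $T_i=T_{x_i}$, we have $\omega_{ij}(u,u')=([T_i,T_j]u,u')$. Let $\Omega$ be the sum of the images of the three commutators. The proof above shows that
\begin{equation}\label{Omega}
\ell\circ P_4=\Omega^\perp\circ F,\qquad\rho=\dim\Omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{wlp}]
If $F$ has a line of base points, every $\ell$ kills a cube in $D_3$, so the WLP fails. Conversely, suppose it fails. By Lemma~\ref{cube} the base locus meets a general plane in exactly one point, so it contains a line. We may assume that $\K[\sx,\sy]_3\subseteq D_3$, and then $\K[\sx,\sy]_4\subseteq P_4$.

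Let $E$ be the span of $z$ and $w$, let $E'=\{v\in V\mid v\circ F\in\K[\sx,\sy]\}$, and put $t=\dim E'$. Then $EE'\subseteq I_2$, and by Lemma~\ref{gap}
\[
9-t=\dim(D_4+\K[\sx,\sy]_4)\le\dim P_4\le k=10-a.
\]
If $t=0$, then $a\le1$ and $\rho\le1$, so $\rho=0$. If $t\ge1$, then $a\ge\dim EE'\ge t+1$. So equality holds throughout, $\rho=0$ and $I_2=EE'$. Now $\dim EE'=t+1$ only if $t=1$ or $E'=E$. These cases have top rows $[210]$ and $[320]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The four tables in Theorem~\ref{wlp} are on the list, so assume that $A$ has the WLP. For general $\ell$, the quartic $\ell\circ F$ is nondegenerate and is annihilated by the same quadrics as $F$. Hence the top row is one of those in Theorem~\ref{SSYthm}. It is not $[400]$, which would make an entry of \eqref{shape} negative. By \eqref{rho} and Lemma~\ref{gap}, either $b=6-a$ or $0\le b\le4-a$. This leaves 41 tables, and the five not on our list are
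\[
([420],0),\quad([430],0),\quad([310],0),\quad([300],1),\quad([331],0).
\]
In the first, $I$ is a complete intersection of four quadrics, which has regularity four. In the next three, $I$ has five generators, whereas an almost complete intersection is never Gorenstein \cite{Ku}.

For top row $[331]$, the three quadrics have a common factor. Otherwise we could choose them so that $q_1,q_2$ is a regular sequence, and the height two ideal $(q_1,q_2):q_3$ would contain three independent linear forms. So $I_2=wV_0$ with $\dim V_0=3$, and $w\circ F$ is a fourth power. Then $T_w$ has rank one, with image $\K\ell w$. For $v\in V_0$ we get $T_vT_w=0$, and $T_wT_v=0$ by taking adjoints. Since $V=V_0\oplus\K\ell$, the operator $T_w$ commutes with every $T_v$. Taking $x_3=w$, we find that $\rho$ is the rank of the skew operator $[T_1,T_2]$, which is even. This excludes $b=0$.

It remains to give examples. Those for Table 1 are Artinian reductions of the curves in \S4. For Table 2 we use Lemma~\ref{addpoint}.
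\begin{enumerate}
\item Start with either quintic of Example~\ref{conic}, so that $\rho=0$ or $2$. Adding $(0:0:0:1)$ leaves the quadrics $wx,wy,wz,c$, with top row $[441]$. Adding next a general point of the plane $w=0$ gives $[331]$, and then a general point of $\p^3$ gives $[210]$.
\item From the $[441]$ examples, add instead a second point off the plane. In suitable coordinates the quadrics are $wx,wy,q$, where $q$ is irreducible and $x=y=0$ is the line through the two added points. There is a second linear syzygy exactly when $q\in(x,y)$, that is, when the line meets the conic. So we obtain $[320]$ and $[310]$. Adding general points to the latter gives $[200]$, $[100]$ and $[000]$.
\item Take $(0:0:0:1)$ and four points spanning the plane $w=0$. The quadrics are $wx,wy,wz$ and a pencil of conics in $x,y,z$. The top row is $[562]$ if three of the points are collinear, and $[551]$ otherwise. Here $\rho=0$.
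\item Take three points on $z=w=0$, together with $(0:0:1:0)$, $(0:0:0:1)$ and $(1:0:1:1)$. The quadrics are $yz,yw,z(x-w),w(x-z)$, with top row $[430]$, and $\rho=0$.
\item Adding two general points to a quintic with table $([200],0)$ gives $([000],2)$.
\item The annihilator of $\sx^2(\sy^3+\sz^3+\sw^3)$ is $(yz,yw,zw,x^3,y^3-z^3,y^3-w^3)$, so $\rho=3$. Adding a general point of $w=0$ gives $([210],1)$.
\item The quintic $\frac14\sx^2\sy^2\sz+\frac1{24}\sx\sz^4+\frac1{12}\sz^2\sw^3$ has $k=8$ and is annihilated by
\[
wx,\ wy,\ x^3,\ y^3,\ yz^2,\ z^3-xy^2,\ w^3-xz^2.
\]
Ten quartic monomials survive the five monomial relations. The two binomials give $wz^3=x^2z^2=w^4=0$, $z^4=xy^2z$ and $x^2y^2=xz^3=w^3z$. So $\dim P_4=4$, and the table is $([210],0)$.\qedhere
\end{enumerate}
\end{proof}

\section{Prime ideals}

Five tables in Table 2 share their top row with a table in Table 1, so the quadrics alone cannot exclude them. We show that these tables force base points, and then that the base points are incompatible with a prime ideal.

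\subsection{The centralizer}
Let $F$ be a quintic with $N=0$, and put $\varepsilon=\ell^2\in A_2$. Then $T_v\varepsilon=\ell v$ and $T_vT_{v'}\varepsilon=vv'$. The commutators kill $\ell V$, so $\Omega\perp\ell V$.

By induction on $j\ge3$, $\ell$ is injective on $P_j$. We identify $G\in P_j$ with the $u\in A_2$ for which $u\circ F=\ell^{j-3}\circ G$. Then $F$ becomes $\varepsilon$, and differentiation by $v$ becomes $T_v$. Put $\Omega_4=\Omega$ and $\Omega_{j+1}=\sum_vT_v\Omega_j$. We have
\begin{equation}\label{Pj}
P_j=\Omega_j^\perp\qquad(j\ge4).
\end{equation}
For $j=4$ this is \eqref{Omega}. For the inductive step, suppose that $T_vu\in P_j$ for all $v$. Then $u\in\Omega^\perp$, so the $T_vu$ are the coefficients of a closed $1$-form, and $u\in P_{j+1}$. The converse is clear. In particular, a nonzero quintic with $N=0$ and $\rho=0$ has $\dim P_j=k$ for all $j\ge3$, so it has a base point.

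For the next two lemmas, $F$ is nondegenerate with the WLP and $\ell$ is general. Let $\cC$ be the algebra of endomorphisms of $A_2$ commuting with every $T_v$. It is an analogue for second derivatives of the algebra that Kleppe \cite{Kl} uses to study additive splittings. Put
\[
d=\dim\{\theta\in\cC\mid\theta\Omega=0\}.
\]

\begin{lem}\label{central}
\begin{enumerate}
\item[(a)] The map $\theta\mapsto\theta\varepsilon$ is an isomorphism $\cC\to P_5$. If $\theta$ corresponds to the quintic $G$, then $(\theta T_vu,u')=vuu'\circ G$. In particular $\theta$ is self-adjoint.
\item[(b)] $\dim P_j=d$ for $j\ge6$, so $J$ defines a scheme of length $d$.
\item[(c)] If $\rho\ge2$, then $d\le\dim P_5\le\dim P_4-2\le k-4$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The algebra $\cC$ preserves $\Omega_5^\perp$, which is the common kernel of the operators $[T_i,T_j]T_v$ and contains $\varepsilon$. The map is injective because the $T_vT_{v'}\varepsilon$ span $A_2$. Given $G\in P_5$, define $\theta$ by $(\theta u,u')=\ell uu'\circ G$. Since $J$ kills $G$, this is well defined and the stated formula holds. So $\theta$, $T_v$ and $\theta T_v$ are self-adjoint, which gives $\theta\in\cC$. Taking $u=\varepsilon$ shows that $\theta\varepsilon$ corresponds to $G$.

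(b) We have $\theta\varepsilon\in P_6$ exactly when $\theta A_2\subseteq\Omega^\perp$, that is, when $\theta\Omega=0$. Since $\theta A_2$ is stable under the $T_v$, it then lies in every $P_j$.

(c) Suppose $\dim\Omega_5\le\rho+1$. Then $V_0=\{v\mid\ell v\perp\Omega_5\}$ has dimension at least three. The space $\Omega$ is orthogonal to $V_0V$, which has codimension at most one in $A_2$. Hence $\rho\le1$.
\end{proof}

\begin{lem}\label{basepoint}
If $\rho=2$, then $d\ge1$ and $\dim P_5=d+1$. If $\rho=4$ and $k=10$, then $d\ge1$.
\end{lem}
\begin{proof}
We first show that $\cC\ne\K$ implies $d\ge1$. Suppose $d=0$, and let $\theta\in\cC$ be nonzero with quintic $G$. The second derivatives of $G$ lie in $D_3$. So $\ell$ is injective on their span, $\rank\theta=k(G)$, and $G$ has no base point. By \eqref{Pj} and Lemma~\ref{gap}, $\rho(G)\ge2$. If $G$ has $n$ independent first derivatives, this gives $n+2\le k(G)\le\binom{n+1}2$. Hence $\rank\theta\ge5$. In case of equality $n=3$, so $\theta T_w=0$ for some nonzero $w\in V$.

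If $\cC\ne\K$, it has nonzero elements with $\theta\theta'=0$. Their ranks add up to at most $k$. So $k=10$, both ranks are $5$, and $\ker\theta=\theta'A_2$. Choose $w$ and $w'$ as above. Then $T_wA_2\subseteq\theta'A_2$, so $ww'=T_{w'}T_w\varepsilon=0$ in $A_2$. This is impossible when $k=10$.

Now let $\rho=2$. The skew operators with image in $\Omega$ are the multiples of a single operator $C$. So $[T_v,T_{v'}]=\alpha(v,v')C$ for an alternating form $\alpha$ on the three-dimensional space $V/\K\ell$. A nonzero vector in the kernel of $\alpha$ gives a nonscalar $T_w\in\cC$, and hence $d\ge1$. For $\theta\in\cC$, the operator $\theta C=C\theta$ is skew with image in $\Omega$. So $\theta$ acts on $\Omega$ by a scalar, and $\dim\cC=d+1$.

Finally let $\rho=4$ and $k=10$, so that $A_2=S_2$. Choose $\iota\colon\K^4\to A_2$ with image $\Omega$, and let $\iota^*$ be its transpose. There are skew $4\times4$ matrices $M_i$ with
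\[
[T_2,T_3]=\iota M_1\iota^*,\qquad[T_3,T_1]=\iota M_2\iota^*,\qquad[T_1,T_2]=\iota M_3\iota^*.
\]
By the Jacobi identity, the cyclic sums $\sum T_1[T_2,T_3]$ and $\sum[T_2,T_3]T_1$ are equal. Their common value is therefore skew with image in $\Omega$; write it as $-\iota M_0\iota^*$. With $x_0=\ell$ and $T_0=1$, the surjectivity of $\iota^*$ gives
\begin{equation}\label{Jacobi}
\sum_{i=0}^3T_i\iota M_i=0.
\end{equation}

Let $f=\Pf(\sum x_iM_i)\in S_2$, and let $f(T)$ be the self-adjoint operator obtained by replacing $x_ix_j$ with $\frac12(T_iT_j+T_jT_i)$. A skew $4\times4$ matrix satisfies $MM^\dagger=\Pf(M)\cdot1$, where $M^\dagger$ is linear in $M$. Using \eqref{Jacobi},
\[
f(T)\iota=\tfrac12\sum_{i,j}(T_iT_j+T_jT_i)\iota M_iM_j^\dagger=\tfrac12\sum_{i,j}[T_i,T_j]\iota M_iM_j^\dagger.
\]
So $f(T)$ preserves $\Omega$. The commutators $[f(T),T_v]$ have image in $\Omega_5$, so $f(T)$ also preserves $\Omega_5$, and hence $P_5$. Thus $f=f(T)\varepsilon\in P_5$. If $f\notin\K\ell^2$, then $\cC\ne\K$ and we are done.

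Suppose $f\in\K\ell^2$. Then $M_1,M_2,M_3$ span a space of decomposable bivectors, whose supports together span $\K^4$. Hence $M_i=u_0\wedge u_i$ for $i=1,2,3$, where $u_0,\dots,u_3$ is a basis. Evaluating \eqref{Jacobi} on the dual basis gives $T_v\iota u_0\in\Omega$ for all $v$. Then $(\iota u_0,vv')=(T_v\iota u_0,\ell v')=0$ for all $v,v'$. So $\iota u_0=0$, a contradiction.
\end{proof}

\subsection{Excluding Table 2}

\begin{prop}\label{exclude}
No prime ideal has a Betti table in Table 2.
\end{prop}
\begin{proof}
By Bertini's theorem we may assume that the ideal defines an integral AG curve $X\subseteq\p^5$. Its quadrics are irreducible. This excludes $[210]$ and $[331]$, where they have a common factor. For the same reason, a linear syzygy on three quadrics has independent coefficients. The quadrics are then the minors of a $2\times3$ matrix of linear forms, which gives a second linear syzygy. This excludes $[310]$. Each remaining table satisfies one of
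\[
\text{(i) }\rho=2,\qquad\text{(ii) }\rho=4\text{ and }k=10,\qquad\text{(iii) }\rho=0\text{ and }k\in\{5,6\}.
\]

Take a general flag $\p^3\subseteq\p^4\subseteq\p^5$. Let $A=S/I$ be the corresponding Artinian reduction, which has the WLP by Theorem~\ref{wlp}. Put
\[
\sigma=(\dim P_4-d)+(\dim P_5-d).
\]
By Lemmas~\ref{central} and~\ref{basepoint}, $\sigma\le9-d$ in case (i) and $\sigma\le10-2d$ in case (ii). In case (iii), $d=k$ and $\sigma=0$. In every case
\begin{equation}\label{sigma}
1\le d\le6\qquad\text{and}\qquad\sigma\le8.
\end{equation}

Let $Z\subseteq\p^5$ be the scheme cut out by the cubics containing $X$. Since $Z\cap\p^3$ has length $d\ge1$, we have $\dim Z=2$. We claim that $X$ lies on a two-dimensional component of $Z$.

Suppose not. Let $Z'$ be the union of the one-dimensional connected components of the scheme $Z\cap\p^4$. It has degree $d$ and is disjoint from $\Gamma=X\cap\p^4$. Let $M$ be the quotient of $I_\Gamma$ by the ideal generated by its elements of degree at most three. Then $\OO_{Z'}$ is a direct summand of the sheaf of $M$. The reduction of $M$ modulo the equation of $\p^3$ is $I/J$. So for large $j$,
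\[
dj+\chi(\OO_{Z'})\le\dim M_j\le\sum_{i\le j}\dim(I/J)_i=d(j-3)+\sigma-5.
\]
By Macaulay's characterization of Hilbert polynomials, a one-dimensional projective scheme of degree $d$ has $\chi\ge1-\binom{d-1}2$. Hence $\sigma\ge3d+6-\binom{d-1}2$, which is at least $9$ for $1\le d\le6$. This contradicts \eqref{sigma} and proves the claim.

Thus $\Gamma$ lies on an integral curve $C\subseteq Z\cap\p^4$ of degree $d_0\le d$. Comparing Hilbert functions in degree three gives
\[
2k+5\le h^0(\OO_C(3))\le3d_0+1.
\]
In cases (i) and (ii) we have $d_0\le k-4$, which forces the impossible $k\ge16$. In case (iii) the inequality forces $d_0=k$. Then $C\cap\p^3$ consists of $k$ points in linearly general position, and $I_2$ is the space of quadrics through them. Five such points have top row $[550]$. Six are a quadric section of a twisted cubic and have top row $[420]$. Neither row appears in Table 2.
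\end{proof}

\section{Smooth curves}

We now realize each table in Table 1 by a smooth curve, which completes the proofs of Theorems~\ref{main} and~\ref{prime}. The two methods, doubling and biliaison, are those used for regularity four in \cite{CGKK,KKRSSY}. In this section $S$ is the coordinate ring of $\p^5$. We use Bertini's theorem for degeneracy loci: for a general section of a globally generated bundle $\mathcal Hom(\mathcal E,\mathcal F)$, each degeneracy locus is empty or of the expected codimension, and is smooth away from the next one.

\subsection{Doubling a surface, I}

\begin{lem}\label{double}
Let $Y\subseteq\p^5$ be a smooth nondegenerate ACM surface whose ideal is generated in degree at most three. Suppose $\omega=\bigoplus_mH^0(\omega_Y(m))$ vanishes in degrees below $-1$. Then a general $X\in|3H-K_Y|$ is a smooth irreducible nondegenerate AG curve, with coordinate ring of regularity five. It lies on $\dim\omega_{-1}$ more independent quadrics than $Y$, and $b$ is the number of minimal generators of $\omega$ of degree one.
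\end{lem}
\begin{proof}
The conormal bundle of $Y$ twisted by $\OO(3)$ is globally generated. Its determinant $3H-K_Y$ is therefore base point free, and it is nontrivial because $\omega_{-3}=0$. So $X$ is a smooth curve with $\omega_X\simeq\OO_X(3)$. The module $I_X/I_Y\simeq\omega(-3)$ is Cohen--Macaulay, so $X$ is ACM, hence connected and AG. The same isomorphism gives the remaining statements, since $I_Y$ has no quartic generator.
\end{proof}

A summand $S(-j)$ of the last module in the resolution of $S/I_Y$ gives a generator of $\omega$ of degree $6-j$. Seven tables come from standard surfaces. In the list below the hypersurfaces and matrices are general, and the last three resolutions are Eagon--Northcott complexes.
\begin{center}
\small
\begin{tabular}{l|l|c|c}
$Y$&last module&top row&$b$\\ \hline
Veronese surface&$S(-4)^3$&$[683]$&0\\
quintic del Pezzo surface&$S(-5)$&$[550]$&1\\
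quadric section of $\p^1\times\p^2$&$S(-5)^2$&$[420]$&2\\
cubic section of $\p^1\times\p^2$&$S(-6)^2$&$[320]$&0\\
maximal minors, $2\times4$, column degrees $1,1,1,2$&$S(-5)^3$&$[320]$&3\\
maximal minors, $2\times4$, row degrees $1,2$&$S(-5)\oplus S(-6)\oplus S(-7)$&$[100]$&1\\
maximal minors, $3\times5$, linear entries&$S(-5)^6$&$[000]$&6
\end{tabular}
\end{center}

Eight more come from surfaces on the quadric $\mathrm{Gr}(2,4)\subseteq\p^5$, with resolutions of the kind studied in \cite{ArS}. Let $\cS$ be the tautological subbundle. It has $c_1=-1$ and no sections, its dual is generated by a four-dimensional space of sections, and its twists have no intermediate cohomology \cite{O}. Take nonnegative integers with $c+i+j=3$ and $c\le2$, and put $n=2j+i+1-c$. A general map gives
\[
0\to\cS(-3)^j\oplus\OO(-4)^i\to\OO(-2)^c\oplus\OO(-3)^n\to\mathcal I_{Y/\mathrm{Gr}(2,4)}\to0.
\]
By Bertini's theorem and the vanishings above, $Y$ is a smooth ACM surface. Its ideal in $\p^5$ is generated by $n$ cubics and $c+1$ quadrics, and the quadrics have no linear syzygy. The dual sequence
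\[
0\to\OO(-4)\to\OO(-2)^c\oplus\OO(-1)^n\to\cS^*(-1)^j\oplus\OO^i\to\omega_Y\to0
\]
is exact on global sections in every twist. So $\omega$ vanishes in negative degrees, $\dim\omega_0=i$ and $\dim\omega_1=4j+6i-n$. If $j=0$, then $\omega$ is generated in degree zero and $b=0$. If $i\le1$, then $b=4j-n$, because $\omega$ is torsion free on $Y$. We obtain
\[
\begin{array}{c|cccccccc}
(c,i,j)&(2,1,0)&(2,0,1)&(1,2,0)&(1,1,1)&(1,0,2)&(0,3,0)&(0,1,2)&(0,0,3)\\ \hline
\text{top row}&[300]&[300]&[200]&[200]&[200]&[100]&[100]&[100]\\
b&0&3&0&1&4&0&2&5
\end{array}
\]
It remains to treat the top row $[000]$ with $b=3$, $1$ and $0$.

\subsection{Doubling a surface, II}
Let $\bA,\bB,\bC$ be generic $2\times2$ matrices. Let $\mathfrak a$ be the ideal in their twelve entries generated by the traceless parts of $\bA\bB\bC$, $\bB\bC\bA$ and $\bC\bA\bB$. It is generated by nine cubics.

\begin{prop}
The restriction of $\mathfrak a$ to a general $\p^5$ defines a smooth ACM surface whose resolution ends with $S(-5)^3\oplus S(-6)$. Hence $([000],3)$ occurs for a smooth irreducible curve.
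\end{prop}
\begin{proof}
Let $\mathcal Y\subseteq V(\mathfrak a)\subseteq\mathbb A^{12}$ be the closure of the set of invertible triples with $\bA\bB\bC$ scalar. It is irreducible of dimension nine. Its degree is the sum of the ten multidegrees of the corresponding sixfold in $(\p^3)^3$. For nine of them one matrix is fixed up to scale. The other two then determine each other linearly, so the multidegree is $1$. For the tenth, each matrix moves in a general pencil. The products of two general pencils fill a quadric surface, so this multidegree is $2$. Thus $\deg\mathcal Y=11$.

Let $e_1,e_2,e_3$ be an orthonormal basis of the traceless matrices for the trace form, and specialize to
\[
\bA=xe_1+ye_2+ze_3,\qquad\bB=xe_1+2ye_2+3ze_3,\qquad\bC=xe_1+4ye_2+9ze_3.
\]
For traceless matrices, the traceless part of $\bA\bB\bC$ is $\frac12(\tr(\bB\bC)\bA-\tr(\bA\bC)\bB+\tr(\bA\bB)\bC)$. So $\mathfrak a$ specializes to
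\[
(x,y,z)\cdot(\tr\bA\bB,\tr\bA\bC,\tr\bB\bC)=(x,y,z)\cdot(x^2,y^2,z^2),
\]
which has colength $11$. The ring defined by $\mathfrak a$ therefore has dimension nine, multiplicity at least $11$, and a linear system of parameters of colength $11$. So it is Cohen--Macaulay of multiplicity $11$, and $\mathfrak a$ is the prime ideal of $\mathcal Y$. The socle of the Artinian reduction is spanned by $x^2,y^2,z^2,xyz$, which gives the last module.

We now bound the singular locus. Where $\bA$ is invertible, $\mathcal Y$ is the locus where $\bC\bA$ and the adjugate of $\bB$ are linearly dependent. This is smooth unless $\bB=\bC=0$, and the same holds cyclically. The triples of singular matrices with one of them zero form a set of dimension six.

If all three matrices have rank one, the triple products vanish, so at least two of $\bA\bB,\bB\bC,\bC\bA$ vanish. All three vanish on a set of dimension six. Otherwise, after a cyclic permutation and changes of bases, $\bA=\bC=\operatorname{diag}(1,0)$ and $\bB=\operatorname{diag}(0,1)$. The differentials of the equations at this point include
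\[
d\bB_{11},\qquad d\bB_{21}+d\bC_{21},\qquad d\bA_{12}+d\bB_{12},
\]
so the point is smooth. Hence the singular locus of $\mathcal Y$ has dimension at most six, and a general $\p^5\subseteq\p^{11}$ avoids it. Now apply Lemma~\ref{double}.
\end{proof}

\subsection{Curves on Pfaffian surfaces}
Let $C\subseteq\p^5$ be a general canonical curve of genus six. By \cite{Sch}, the resolution $G_\bullet$ of $S/I_C$ is
\[
0\to S(-7)\to S(-5)^6\to S(-3)^5\oplus S(-4)^5\to S(-2)^6\to S.
\]
Fix a column $v=(v_1,\dots,v_4)^t$ of general linear forms. The line $v=0$ misses $C$. Let $\cL$ be the vector space of skew $4\times4$ matrices $Q$ of quadrics with $Qv\equiv0$ modulo $I_C$. Let $\cL_0\subseteq\cL$ consist of the matrices with entries in $I_C$. For $Q\in\cL$, let $Y$ be defined by the $4\times4$ Pfaffians of
\[
\begin{bmatrix}Q&v\\-v^t&0\end{bmatrix},
\]
that is, by the four cubics $Qv$ and the quartic $\Pf Q$. Since $\Pf(Q)v=Q^\dagger Qv$, we have $C\subseteq Y$.

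\begin{prop}
For general $Q$ in $\cL_0$ or in $\cL$, the scheme $Y$ is a smooth surface, and a general $X\in|C+H|$ is a smooth irreducible AG curve. Its table is $([000],1)$ in the first case and $([000],0)$ in the second.
\end{prop}
\begin{proof}
Smoothness of $Y$ is an open condition, so it suffices to check it for $\cL_0$. Away from the cone over $C$, the map $(p,Q)\mapsto(Q(p),v(p))$ is a submersion to the space of skew $5\times5$ matrices. The generic Pfaffian variety is singular only at the origin, which has codimension ten. So $Y\setminus C$ is a smooth surface for general $Q$. Near $p\in C$, the scheme $Y$ is cut out by three entries of $Qv$. As $Q$ varies, their classes in the four-dimensional conormal space of $C$ at $p$ are arbitrary, so they are dependent in codimension two. Since $\dim C=1$, a general $Y$ is smooth along $C$.

By \cite{BE}, the resolution $F_\bullet$ of $S/I_Y$ is
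\[
0\to S(-8)\to S(-5)^4\oplus S(-4)\to S(-3)^4\oplus S(-4)\to S.
\]
So $K_Y=2H$, and $\OO_C(C+H)\simeq\OO_C$ by adjunction. As $H^1(\OO_Y(1))=0$, the bundle $\OO_Y(C+H)$ has seven sections and no base point. A general $X$ is smooth and disjoint from $C$, so $\omega_X\simeq\OO_X(3)$. The module $I_X/I_Y\simeq(I_C/I_Y)(-1)$ is Cohen--Macaulay. Hence $X$ is connected and AG, with coordinate ring of regularity five. Its ideal is generated by ten cubics and $\Pf Q$, and we must decide whether $\Pf Q$ is needed.

We follow the construction of Kustin--Miller \cite{KM}. The sections of $\OO_Y(C+H)$ are the homomorphisms $I_C\to S/I_Y$ of degree one, and the image of the section defining $X$ is $I_X/I_Y$. Let $\alpha\colon F_\bullet\to G_\bullet$ lift the surjection $S/I_Y\to S/I_C$. Both complexes are self-dual, so the transpose of $\alpha$ is a chain map $\beta_i\colon G_{i+1}\to F_i(1)$, with $\beta_0=\alpha_3^t$ and $\beta_1=\alpha_2^t$. It induces a homomorphism $\varphi\colon I_C\to S/I_Y$ of degree one. If $\varphi$ were multiplication by a linear form, then $\beta$ would be null-homotopic, and hence so would $\alpha$, which is absurd. So $X$ is defined by $\varphi+l$, with $l$ a general linear form.

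\emph{The case $Q\in\cL_0$.} Replace the $v_i$ by new variables $t_i$. The Pfaffians still lie in $I_C\,S[t]$, so we may construct $\alpha$ over $S[t]$, homogeneous in $t$, and then set $t=v$. The generator of $F_3$ has degree two in $t$, so the entries of $\alpha_3$ lie in $(v_1,\dots,v_4)$. All ten cubics therefore vanish at the point $v=l=0$. For general $Q$ and $l$ the quartic $\Pf Q$ does not, so $b=1$.

\emph{The case of general $Q\in\cL$.} It suffices to show that $\Tor_2(S/I_Y,\K)_4\to\Tor_2(S/I_C,\K)_4$ is nonzero. For then $\beta_1$ has a unit entry in the row of $\Pf Q$, and applying $\varphi+l$ to a linear syzygy of $I_C$ expresses $\Pf Q$ in terms of the cubics.

Consider the Koszul cycle $\sum_{i<j}v_i\wedge v_j\otimes Q_{ij}$ of $S/I_Y$. Let $B=S/(I_C,v_1,v_2)$, which is Gorenstein with Hilbert function $(1,4,4,1)$. The cycle maps to $\zeta=v_3\wedge v_4\otimes\overline Q_{34}$ in the Koszul complex of $B$. Since $v_1,v_2$ is a regular sequence on $S/I_C$,
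\[
H_2(v_1,\dots,v_4;S/I_C)\simeq H_2(v_3,v_4;B).
\]
So as $Q$ runs through $\cL$, the element $\overline Q_{34}$ runs through all elements of $B_2$ killed by $v_3$ and $v_4$. These form the dual space of $V'=B_1/(\K v_3+\K v_4)$.

A linear syzygy of $B$ is a cycle $\gamma\in\bigwedge^2B_1\otimes B_1$ which is not totally skew. For general $v_3,v_4$ its image in $\bigwedge^2V'\otimes V'$ is therefore nonzero. Hence $\gamma\zeta\ne0$ in $\bigwedge^4B_1\otimes B_3=\Tor_4(B,\K)$ for general $Q$. So $\zeta$ is not a boundary, and $b=0$.
\end{proof}

\medskip
\noindent{\bf Remarks and Open Questions}:
\begin{enumerate}
\item By Theorem~\ref{prime}, a nondegenerate AG Calabi--Yau fourfold in $\p^8$ has one of the 18 tables in Table 1. We have not determined which of the 18 occur for smooth fourfolds, or for smooth threefolds in $\p^7$. In regularity four, the table $[420]$ occurs for prime ideals but not for smooth threefolds \cite{SSY}.
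\item What are the irreducible components of the 36 strata in the space of quintics? For quartics this is answered in \cite{KKRSSY}.
\item The other case raised in \cite{SSY}, codimension five and regularity four, is not reached by our method, since the operators $T_v$ require an odd socle degree.
\end{enumerate}

\end{document}
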